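\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{ex}[thm]{Example}

\renewcommand{\k}{\mathbf{k}}
\newcommand{\bk}{\overline{\mathbf{k}}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\Ql}{\mathcal{Q}}
\newcommand{\Sl}{\mathcal{S}}
\newcommand{\rat}{\dashrightarrow}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Bir}{Bir}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\sym}{Sym}

\title[Infinite algebraic subgroups of the plane Cremona group]
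{Infinite algebraic subgroups of the plane Cremona group
over a perfect field: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the classification, due to Schneider and
Zimmermann, of the infinite algebraic subgroups of the plane Cremona group
over a perfect field. One argument treats all del Pezzo surfaces of degree
$6$, and one equation treats all conic fibrations with singular fibres.
The published statement needs correcting in the second case. In particular
it omits a family of maximal subgroups, which already occurs over the real
numbers.
\end{abstract}

\maketitle

\section{Introduction}

This note concerns the infinite algebraic subgroups of the Cremona group
$\Bir_\k(\p^2)$ over a perfect field $\k$. These are the smooth algebraic
groups of positive dimension with a faithful birational action on the
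plane. They were classified, up to conjugacy and inclusion, by Blanc over
$\mathbb{C}$ \cite{Bla}, by Robayo and Zimmermann over $\mathbb{R}$
\cite{RZ}, and by Schneider and Zimmermann over any perfect field
\cite[Theorem~1.1, and Theorem~A.1 of the corrigendum]{SZ}. Our aim is a
simpler proof of the last result.

All three papers begin by making the group act regularly on a del Pezzo
surface or a conic fibration, and so do we. Most of the work in \cite{SZ}
comes after this standard step. The ten Galois actions on a del Pezzo
surface of degree $6$ are examined one at a time. The conic fibrations are
sorted by their relatively minimal models, and birational involutions are
computed on each model. We replace this by two observations.
\begin{itemize}
\item On a del Pezzo surface of degree $6$, the stabiliser of a rational
point outside the $(-1)$-curves is a Galois-stable complement to the torus.
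This gives the automorphism group in all ten cases at once.
\item The remaining conic fibrations with singular fibres have an equation
$u_1u_2=P(z)t^2$, in which the Galois group at most exchanges $u_1$ and
$u_2$. Their automorphisms can be read off, and the involution one needs is
$u_1\leftrightarrow u_2$.
\end{itemize}
Neither argument depends on the characteristic.

We keep the notation of \cite{SZ}. We write $\Aut(X)$ for the automorphism
group of $X$ and $\Aut_\k(X)$ for its $\k$-points. Points or sets listed
after $X$ are each to be preserved. For a fibration $\pi\colon X\to\p^1$,
the group $\Aut(X,\pi)$ permutes the fibres and $\Aut(X/\pi)$ preserves
each of them. If $L/\k$ is quadratic with Galois group $\langle g\rangle$,
then $\Ql^L$ is the form of $\p^1\times\p^1$ on which $g$ acts by
$(x,y)\mapsto(y^g,x^g)$. Blowing up a point of degree $2$ of $\Ql^L$ with
splitting field $L'$, not contained in a fibre of either ruling, gives a
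surface $\Sl^{L,L'}$. The $(1,1)$-curves through the point make it a conic
fibration. If $L\neq L'$, we let $g$ generate $\Gal(LL'/L')$ and $g'$
generate $\Gal(LL'/L)$.

\begin{thm}\label{thm:main}
Let $\k$ be a perfect field. Every infinite algebraic subgroup $G$ of
$\Bir_\k(\p^2)$ is conjugate, by a $\k$-birational map $\p^2\rat X$, to a
subgroup of $\Aut(X)$ for one of the following rational surfaces $X$.
\begin{enumerate}
\item $X=\p^2$, with $\Aut(X)=\PGL_3$.
\item $X=\F_0$, with $\Aut(X)=\PGL_2^2\rtimes\Z/2$.
\item $X=\Ql^L$, with $\Aut(X)$ the form of $\PGL_2^2\rtimes\Z/2$ given by
$(A,B,\tau)^g=(B^g,A^g,\tau)$.
\item $X=\F_n$, $n\geq2$, with $\Aut(X)=V_{n+1}\rtimes\GL_2/\mu_n$, where
$V_{n+1}$ is a vector group of dimension $n+1$.
\item $X$ is a del Pezzo surface of degree $6$. Let $W=\sym_3\times\Z/2$ be
the symmetry group of its hexagon of $(-1)$-curves, $F$ their field of
definition, and $\Gamma=\Gal(F/\k)\subset W$. Then
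$\rk\NS(X_{\bk})^{\Aut_{\bk}(X)}=1$, and the action on the hexagon gives
split exact sequences
\[
1\to(\bk^*)^2\to\Aut_{\bk}(X)\to W\to1,\qquad
1\to T(\k)\to\Aut_\k(X)\to C\to1,
\]
where $C$ is the centraliser of $\Gamma$ in $W$. The cases are as follows.
\begin{center}\small
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{lllll}
 & $\Gamma$ & contraction $\nu$ & $T(\k)$ & $C$\\ \hline
\textup{(a.i)} & $\Z/3\times\Z/2$ & $X_L\to\p^2_L$ &
 $\Aut_L(\p^2,p_1,p_2,p_3)^{\Gal(L/\k)}$ & $\Z/6$\\
\textup{(a.ii)} & $W$ & $X_L\to\p^2_L$ &
 $\Aut_L(\p^2,p_1,p_2,p_3)^{\Gal(L/\k)}$ & $\Z/2$\\
\textup{(a.iii)} & $\sym_3'$ & $X_L\to\p^2_L$ &
 $\Aut_L(\p^2,p_1,p_2,p_3)^{\Gal(L/\k)}$ & $\Z/2$\\
\textup{(b.i)} & $1$ & $X\to\p^2$ & $(\k^*)^2$ & $W$\\
\textup{(b.ii)} & $1\times\Z/2$ & $X\to\F_0$ &
 $\Aut_\k(\p^1,p_1,p_2)^2$ & $W$\\
\textup{(b.iii)} & $\Z/3\times1$ & $X\to\p^2$ &
 $\Aut_\k(\p^2,p_1,p_2,p_3)$ & $\Z/6$\\
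\textup{(b.iv)} & $\sym_3\times1$ & $X\to\p^2$ &
 $\Aut_\k(\p^2,p_1,p_2,p_3)$ & $\Z/2$\\
\textup{(c)} & all others & $X\to\Ql^L$ & $T^{L,L'}(\k)$ & $(\Z/2)^2$
\end{tabular}
\end{center}
Here $L/\k$ is quadratic. The group $\sym_3'\simeq\sym_3$ is generated by a
rotation of order $3$ and a reflection through two vertices, and $C=\Z/2$
is generated by the half-turn.
\begin{enumerate}
\item We have $\rk\NS(X)=1$. The map $\nu$ blows up a point
$\{p_1,p_2,p_3\}$ of degree $3$ with splitting field $F\supset L$, and
$\Gal(F/L)$ is respectively $\Z/3$, $\sym_3$, $\Z/3$. The action of
$\Gal(L/\k)$ is transported from $X_L$ by $\nu$.
\item We have $\rk\NS(X)\geq2$ and $\rk\NS(X)^{\Aut_\k(X)}=1$. The map
$\nu$ blows up the coordinate points in \textup{(b.i)}, a point
$\{(p_1,p_1),(p_2,p_2)\}$ of degree $2$ in \textup{(b.ii)}, and otherwise a
point $\{p_1,p_2,p_3\}$ of degree $3$ with splitting field $F$.
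\item We have $\rk\NS(X)^{\Aut_\k(X)}=2$. The map $\nu$ blows up two
rational points or a point of degree $2$, written $\{p_1,p_2\}$, with
splitting field $L'$. It identifies $\Aut_\k(X)$ with
$\Aut_\k(\Ql^L,\{p_1,p_2\})$, and $T^{L,L'}$ is the subgroup of
$\Aut(\Ql^L,p_1,p_2)$ preserving each ruling.
\end{enumerate}
\item $\pi\colon X\to\p^1$ is a conic fibration whose singular fibres lie
over a set $\Delta$ of $2n\geq4$ geometric points. We have
$\Aut(X)=\Aut(X,\pi)$ and
\[
\rk\NS(X_{\bk}/\p^1)^{\Aut_{\bk}(X)}=\rk\NS(X/\p^1)^{\Aut_\k(X)}=1.
\]
Moreover $\Aut(X/\pi)=T\rtimes\Z/2$ for a one-dimensional torus $T$, and
the action on $\p^1$ gives exact sequences
\begin{gather*}
1\to T\rtimes\Z/2\to\Aut(X)\to\Aut(\p^1,\Delta)\to1,\\
1\to T(\k)\rtimes\Z/2\to\Aut_\k(X)\to H\to1.
\end{gather*}
The surface $X$ is the blow-up of a conic fibration $Y$ in points
$p_1,\dots,p_r$ of a curve $E$, whose geometric components lie on distinct
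smooth geometric fibres. There are three cases.
\begin{enumerate}
\item $Y=\F_n$, $E$ is a section with $E^2=n$, and $\sum\deg p_i=2n$. Here
$T=\Gm$ and $H=\Aut_\k(\p^1,\Delta)$. Both sequences split if $n$ is even.
\item $Y=\Sl^{L,L'}$, $E$ is the exceptional curve over $\Ql^L$, and
$\sum\deg p_i=2n-2$. Here $T=\{(a,b)\in T^{L,L'}\mid ab=1\}$ in suitable
diagonal coordinates, and $H=(D\rtimes\Z/2)\cap\Aut_\k(\p^1,\Delta)$. The
group $D\rtimes\Z/2$ is the image of $\Aut_\k(Y,\pi)$ in $\PGL_2(\k)$, and
\[
D\simeq\begin{cases}
\{\lambda\lambda^g\mid\lambda\in L^*\}&\text{if }L=L',\\
\{\lambda\lambda^{gg'}\mid\lambda\in LL',\ \lambda\lambda^{g'}=1\}
&\text{if }L\neq L'.
\end{cases}
\]
\item $Y=\F_0$ with its first projection, $E=\p^1\times\{q\}$ for a point
$q$ of degree $2$ with splitting field $L'$, and $\sum\deg p_i=2n$. Here
$H=\Aut_\k(\p^1,\Delta)$.
\end{enumerate}
In \textup{(b)} and \textup{(c)}, $T$ is the norm-one torus of $L'/\k$, so
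$T(\k)=\{a\in L'\mid N_{L'/\k}(a)=1\}$. In these two cases each $p_i$ has
even degree, with half of its geometric components on each geometric
component of $E$.
\end{enumerate}
\end{thm}

Cases (1)--(5) are those of \cite[Theorem~A.1]{SZ}, with the addition that
(5b.ii) also splits in characteristic $2$. Case (6) differs from the
published statement in four places. In each of them the published version
is false, as the examples in \S\ref{ss:ex} show.
\begin{itemize}
\item The family (6c) is missing from \cite{SZ}. It is also absent from
\cite[Theorem~1.1]{RZ}.
\item The sequences in (6a) are said there to split for every $n$.
\item The group $T(\k)$ is given there as $\k^*/\mu_n(\k)$ in (6a), and as
$\k^*$ in (6b) when $L\neq L'$.
\item In (6b), the set $\Delta$ is defined there without the two singular
fibres of $\Sl^{L,L'}$.
\end{itemize}
To show that (6c) cannot be dropped, we also prove the corrected form of
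\cite[Corollary~1.3(1)--(2)]{SZ}. The proof uses no equivariant Sarkisov
links. We do not revisit the separate results of \cite{SZ} on conjugacy of
the groups of rational points.

\begin{cor}\label{cor:max}
The groups $\Aut(X)$ of Theorem~\ref{thm:main} are, up to conjugacy, all
the maximal infinite algebraic subgroups of $\Bir_\k(\p^2)$. Two of them
are conjugate exactly when the surfaces are isomorphic over $\k$.
\end{cor}

Several ingredients come from earlier work. It is classical that the
complement of the hexagon is a torsor under a torus; see \cite{Blu}, and
\cite{KY} for a recent study of these surfaces by Galois cohomology. Over
$\mathbb{C}$, the surfaces in (6) are the exceptional conic bundles of
Dolgachev and Iskovskikh \cite[\S5.2]{DI}, who give their equation in a
weighted projective space. Blanc and Mangolte \cite{BM} use an affine real
form of that equation. The idea of counting fixed sections in
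Lemma~\ref{lem:two} goes back to \cite[Lemme~4.3.5]{Bla} and is also used
in \cite{RZ,SZ}. The proofs below do not rely on any result of these
papers.

\section{Surfaces and group actions}

Surfaces are smooth, projective and geometrically irreducible, and
\emph{rational} means rational over $\k$. Algebraic extensions of $\k$ are
taken inside $\bk$. We give automorphism groups their reduced structure, so
they are described by their $\bk$-points together with the Galois action.
We put $\NS(X)=\NS(X_{\bk})^{\Gal(\bk/\k)}$. In a \emph{conic fibration},
each geometric fibre is a smooth rational curve or a union of two
$(-1)$-curves meeting transversally in one point. We write $f$ for the
class of a fibre.

We use freely the basic geometry of Hirzebruch and del Pezzo surfaces over
$\bk$, and three textbook facts. A rational surface has a $\k$-point
(Lang--Nishimura). A form of $\p^n$ with a $\k$-point is $\p^n$
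(Ch\^atelet). A torsor under a torus over a finite field has a point
(Lang). The only other inputs are the next two theorems, both of which also
underlie the proof in \cite{SZ}.

If an algebraic group $G$ acts on a surface $X$, let $\Lambda$ be the group
of transformations of $X_{\bk}$ generated by $G(\bk)$ and $\Gal(\bk/\k)$.
The identity component $G^\circ$ acts trivially on $\NS(X_{\bk})$. So
$G^\circ$ preserves every irreducible curve of negative self-intersection,
and $\Lambda$ acts on $\NS(X_{\bk})$ through a finite group.

\begin{thm}[Regularisation and minimal models]\label{thm:mmp}
A birational action of a smooth algebraic group $G$ on $\p^2$ is conjugate
over $\k$ to a regular action on a surface $X$ which is either a del Pezzo
surface, or has a $G$-equivariant conic fibration $X\to\p^1$ with
$\rk\NS(X_{\bk})^\Lambda=2$.
\end{thm}

A smooth projective model exists by Weil's regularisation theorem,
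equivariant completion and resolution of surfaces; see
\cite[\S1, Theorems~1 and~2]{Bri} and \cite[Remark~B, p.~155]{Lip}. One
then runs the $\Lambda$-equivariant minimal model program \cite{Isk79},
\cite[Example~2.18]{KM}.

\begin{thm}[Iskovskikh {\cite{Isk79}, \cite[\S4]{Isk96}}; see also
{\cite[\S2]{Tre}}]\label{thm:isk}
If $Y\to\p^1$ is a conic fibration with $Y$ rational and $\rk\NS(Y)=2$,
then $K_Y^2\geq5$. Equivalently, there are at most three singular geometric
fibres.
\end{thm}

\section{Quadrics and Hirzebruch surfaces}

\begin{lem}\label{lem:8}
Let $X$ be a rational surface with $X_{\bk}\simeq\F_n$. Then
$X\simeq\F_n$, unless $n=0$ and the Galois group exchanges the rulings, in
which case $X\simeq\Ql^L$ for some $L$. The groups $\Aut(\F_0)$,
$\Aut(\Ql^L)$ and $\Aut(\F_n)$, $n\geq1$, are given by the formulas in
Theorem~\ref{thm:main}\textup{(2)--(4)}.
\end{lem}

\begin{proof}
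A Galois-stable ruling descends to a morphism onto a conic, which is $\p^1$
because $X(\k)\neq\emptyset$. If $n\geq1$, the ruling and the negative
section are unique, hence defined over $\k$. So $X$ is the projectivisation
of a vector bundle on $\p^1$, and $X\simeq\F_n$. If $n=0$ and both rulings
are stable, they give $X\simeq\F_0$. Otherwise one ruling
$\phi\colon X_L\to\p^1_L$ is defined over a quadratic extension $L$, and
$(\phi,\phi^g)$ identifies $X$ with $\Ql^L$.

Formula (2) is standard, and conjugating by $(x,y)\mapsto(y^g,x^g)$ gives
(3). For $n\geq1$, the complement of the negative section of $\F_n$ is the
total space of $\mathcal O(n)$. The automorphisms over the identity of
$\p^1$ are therefore
\begin{equation}\label{eq:aff}
y\mapsto ay+b,\qquad a\in\bk^*,\quad b\in H^0(\p^1_{\bk},\mathcal O(n)).
\end{equation}
The natural action of $\GL_2$ on $\mathcal O(n)$ has kernel $\mu_n$, covers
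$\PGL_2$, and its scalars give the maps with $b=0$. This proves (4).
\end{proof}

\section{Del Pezzo surfaces of degree 6}

\begin{prop}\label{prop:6}
Every rational del Pezzo surface $X$ of degree $6$ is as in
Theorem~\ref{thm:main}\textup{(5)}.
\end{prop}

\begin{proof}
\emph{The geometry over $\bk$.}
We have $X_{\bk}\simeq\{x_0y_0=x_1y_1=x_2y_2\}\subset\p^2\times\p^2$. The
hexagon has three \emph{pairs} of opposite sides and two \emph{triples} of
disjoint sides. The two factors of $W=\sym_3\times\Z/2$ record the
permutations of the pairs and of the triples. Contracting a triple gives
$\p^2$; let $h_1,h_2$ be the two pull-backs of a line. There are three
conic pencils $f_1,f_2,f_3$, and contracting the $i$-th pair gives
$\p^1\times\p^1$ with rulings $f_j$, $j\neq i$. These five classes span
$\NS(X_{\bk})$, with the single relation $f_1+f_2+f_3=h_1+h_2$. So for
every subgroup $B\subset W$,
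\begin{equation}\label{eq:rank}
\rk\NS(X_{\bk})^B=\#\{B\text{-orbits of pairs}\}
+\#\{B\text{-orbits of triples}\}-1.
\end{equation}

Permuting the indices and exchanging $x$ with $y$ shows that
$\Aut_{\bk}(X)\to W$ is onto. Let $T$ be its kernel. Contracting a triple
identifies $T$ with the subgroup of $\PGL_3$ fixing the three image points.
Contracting a pair identifies it with the subgroup of $\PGL_2^2$ fixing the
two image points. In particular $T\simeq(\bk^*)^2$, and the complement $U$
of the hexagon is a $T$-torsor. Both $T$ and $U$ are defined over $\k$.

\emph{The exact sequences.}
There is a point $o\in U(\k)$, by rationality if $\k$ is infinite and by
Lang's theorem if $\k$ is finite. As $T$ acts simply transitively on $U$,
the stabiliser of $o$ maps isomorphically onto $W$. This stabiliser is
Galois-stable. Hence $\Aut_{\bk}(X)=T(\bk)\rtimes W$, where the Galois
group preserves both factors and acts on $W$ by conjugation through
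$\Gamma$. Taking fixed points gives
\[
\Aut_\k(X)=T(\k)\rtimes C.
\]

\emph{The table.}
Let $\overline\Gamma$ be the image of $\Gamma$ in $\sym_3$. Then $C$ is the
product of $\Z/2$ with the centraliser of $\overline\Gamma$ in $\sym_3$. So
$C$ is $W$, $(\Z/2)^2$, $\Z/6$ or $\Z/2$ according as $|\overline\Gamma|$
is $1$, $2$, $3$ or $6$. We now find $\nu$ in each case. The group $T(\k)$
is then obtained by taking Galois invariants in the descriptions of $T$
above, and the ranks by applying \eqref{eq:rank} to $W$, $\Gamma$ and
$\Gamma C$.

Suppose that $|\overline\Gamma|=1$. If $\Gamma=1$, contracting a triple
gives (b.i). Otherwise $\Gamma=1\times\Z/2$. By Lemma~\ref{lem:8},
contracting a pair gives $\F_0$ with a point $(a,b)$ of degree $2$ that is
not contained in a fibre of either ruling. Then $\k(a)=\k(b)$, so
$b\in\k^*a+\k$, and a change of the second coordinate makes $b=a$. This is
(b.ii).

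Suppose that $|\overline\Gamma|=2$. Exactly one pair is $\Gamma$-stable, so
$\Aut_\k(X)$ preserves it. Contracting it gives a quadric whose rulings are
exchanged by $\Gamma$, that is, some $\Ql^L$. This is (c).

Suppose that $3$ divides $|\overline\Gamma|$. Then
$\Gamma_0=\Gamma\cap(\sym_3\times1)$ is $\Z/3$ or $\sym_3$. Over
$L=F^{\Gamma_0}$ we can contract a triple. We obtain $\p^2_L$ and three
points, which $\Gamma_0=\Gal(F/L)$ permutes faithfully and transitively. If
$\Gamma=\Gamma_0$, this is (b.iii) or (b.iv). If not, $L/\k$ is quadratic.
Looking at the subgroups of $W/(\Z/3)\simeq(\Z/2)^2$, we see that $\Gamma$
is then $\Z/3\times\Z/2$, or $W$, or the graph of the signature
$\sym_3\to\Z/2$. The reflections in the last group exchange the triples, so
their axes pass through vertices. This is (a).
\end{proof}

\section{Conic fibrations}

\subsection{Two disjoint sections}

\begin{defi}
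A conic fibration $\pi\colon X\to\p^1$ is \emph{exceptional of index $n$}
if $X_{\bk}$ has a Galois-stable pair $\{S_1,S_2\}$ of disjoint sections
with $S_1^2=S_2^2=-n$ that meet different components of each singular
fibre. We write $C_i$ for the sum of the components of singular fibres that
meet $S_i$, and $L'$ for the field of definition of $S_1$. Thus
$[L':\k]\leq2$.
\end{defi}

Contracting $C_2$ gives a Hirzebruch surface with two disjoint sections,
whose self-intersections must be $-n$ and $n$. So $X_{\bk}$ is the blow-up
of $\F_n$ in $2n$ points of the second section. There are therefore $2n$
singular geometric fibres, and
\begin{equation}\label{eq:classes}
S_2+C_2\sim S_1+nf,\qquad -K_X\sim S_1+S_2+2f.
\end{equation}

\begin{lem}\label{lem:two}
Let an infinite algebraic group $G$ act faithfully on a conic fibration
$X\to\p^1$ with $\rk\NS(X_{\bk})^\Lambda=2$ and with $s\geq1$ singular
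geometric fibres. Then $X$ is a del Pezzo surface of degree $6$, or it is
exceptional of index $n\geq2$.
\end{lem}

\begin{proof}
We work on $X_{\bk}$. The two components of a singular fibre lie in the
same $\Lambda$-orbit. Otherwise the orbit of one of them would consist of
disjoint $(-1)$-curves. Their sum would be an invariant class of negative
square orthogonal to $f$, hence independent of $K_X$ and $f$.

There is a section $S$ with $S^2=-n<0$. Indeed, contract one component of
each singular fibre, and take the strict transform of the negative section
or, on $\F_0$, of a horizontal line through a blown-up point. Let
$\eta\colon X_{\bk}\to\F_n$ contract the $s$ components that miss $S$. By
the first paragraph, each of them meets some $\Lambda$-translate
$S'\neq S$ of $S$. For such a translate $\eta(S')^2\geq n$, so
$-n=S'^2\geq n-s$, that is, $s\geq2n$. If $s=2$, then $n=1$ and $X_{\bk}$
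is the blow-up of $\p^2$ in three non-collinear points.

Let $s\geq3$, and choose $\gamma\neq1$ in $G^\circ(\bk)$. It preserves all
negative curves. So it fixes at least three points of the base, acts
trivially on the base, and fixes every translate $S'\neq S$ pointwise. It
also descends to $\F_n$, where it has the form \eqref{eq:aff}. As
$\gamma\neq1$ fixes $\eta(S')$ pointwise, we have $a\neq1$, and $\eta(S')$
is the section $y=b/(1-a)$. Thus $S'$ is unique and disjoint from $S$. The
pair $\{S,S'\}$ is then Galois-stable, and $S'$ meets all $s$ contracted
curves. So $X$ is exceptional, and $2n=s\geq3$.
\end{proof}

\subsection{The equation and the automorphisms}

Consider the $\p^2$-bundle over $\p^1$ with coordinates $[u_1:u_2:t\,;z]$,
where $z=(z_0,z_1)$ and $[u_1:u_2:t\,;z]=[c^nu_1:c^nu_2:t\,;cz]$ for
$c\neq0$.

\begin{lem}\label{lem:eq}
An exceptional conic fibration $X$ of index $n\geq1$ is isomorphic to the
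hypersurface
\[
u_1u_2=P(z)\,t^2,
\]
where $P\in\k[z_0,z_1]$ is a squarefree form of degree $2n$. The Galois
group fixes the coordinates $t,z_0,z_1$, and permutes $u_1,u_2$ as it
permutes $S_1,S_2$.
\end{lem}

\begin{proof}
Let $t$ be a section of $\mathcal O(S_1+S_2)$ over $\k$ with divisor
$S_1+S_2$. By \eqref{eq:classes} and symmetry, $2S_i+C_i\sim S_1+S_2+nf$.
So $\mathcal O(S_1+S_2)\otimes\pi^*\mathcal O(n)$ has sections $u_1,u_2$
over $L'$ with divisors $2S_i+C_i$. If $L'\neq\k$, we take for $u_2$ the
conjugate of $u_1$. The product $u_1u_2$ is defined over $\k$, and its
divisor is $2(S_1+S_2)$ plus the singular fibres. It therefore equals
$Pt^2$ with $P$ as stated.

The sections $u_1,u_2,t$ have no common zero, so they map $X$ to the
hypersurface, which is smooth because $P$ is squarefree. On a smooth fibre,
including the generic one, they form a basis of the sections of
$\mathcal O(2)$ and embed the fibre as a conic. On a singular fibre, they
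map the component meeting $S_i$ isomorphically onto the line $u_i=0$. The
morphism is thus bijective and birational, hence an isomorphism by
Zariski's main theorem.
\end{proof}

Put $\Delta=\{P=0\}$. For $A\in\GL_2$ preserving $\Delta$, define the
scalar $c(A)$ by $P(Az)=c(A)P(z)$. It does not change if $P$ is rescaled.
The equation shows the automorphisms
\begin{align*}
\sigma\colon[u_1:u_2:t\,;z]&\mapsto[u_2:u_1:t\,;z],\\
\varphi(\lambda_1,\lambda_2,A)\colon[u_1:u_2:t\,;z]&\mapsto
[\lambda_1u_1:\lambda_2u_2:t\,;Az],\qquad\lambda_1\lambda_2=c(A).
\end{align*}
The involution $\sigma$ is defined over $\k$ and exchanges the components
of every singular fibre. The maps $\varphi(\lambda,\lambda^{-1},1)$ form a
torus $T$. By the Galois action on $u_1,u_2$, it is $\Gm$ if $L'=\k$, and
the norm-one torus of $L'/\k$ otherwise.

\begin{lem}\label{lem:aut}
Let $X$ be exceptional of index $n\geq1$.
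\begin{enumerate}
\item The negative curves of $X_{\bk}$ are $S_1$, $S_2$ and the components
of the singular fibres. If $n\geq2$, then $\Aut(X)=\Aut(X,\pi)$.
\item $\Aut(X/\pi)=T\rtimes\langle\sigma\rangle$, and $\Aut(X,\pi)$ maps
onto $\Aut(\p^1,\Delta)$.
\item Let $A\in\GL_2(\k)$ preserve $\Delta$. If $L'=\k$, its class in
$\PGL_2(\k)$ lifts to $\Aut_\k(X,\pi)$. If $L'\neq\k$, it lifts if and only
if $c(A)$ is a norm from $L'$.
\item If $L'=\k$ and $n$ is even, the surjection in \textup{(2)} splits
over $\k$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) An irreducible curve $Z\neq S_1,S_2$ that is not in a fibre has
$-K_X\cdot Z\geq2$ by \eqref{eq:classes}, so $Z^2\geq0$ by adjunction. If
$n\geq2$, every automorphism therefore preserves $S_1+S_2$, and hence also
$2f\sim-K_X-S_1-S_2$.

(2) The maps $\varphi$ give surjectivity. By (1), an element of
$\Aut_{\bk}(X/\pi)$ preserves each $S_i$ and each $C_i$, after composing
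with $\sigma$ if necessary. It then preserves the divisor of the function
$u_1/(tz_0^n)$, so it multiplies this function by a constant. Since this
function and $z_1/z_0$ generate $\bk(X)$, the element lies in $T$.

(3) By (2), the lifts are the maps $\varphi(\lambda_1,\lambda_2,A)$ and
their products with $\sigma$. Such a map is defined over $\k$ exactly when
$\lambda_1,\lambda_2\in\k$ if $L'=\k$, and exactly when
$\lambda_1,\lambda_2$ are conjugate elements of $L'$ otherwise.

(4) The homomorphism
$A\mapsto\varphi\bigl(\det(A)^{n/2},\,c(A)\det(A)^{-n/2},\,A\bigr)$ is
Galois-equivariant and trivial on scalar matrices.
\end{proof}

\subsection{The rational exceptional fibrations}

The surface $\Sl^{L,L'}$ is exceptional of index $1$, with $S_1+S_2$ its
exceptional curve over $\Ql^L$. Over $\bk$, place the two blown-up points
at $(0,\infty)$ and $(\infty,0)$. The fibration becomes $(x,y)\mapsto xy$,
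so $T$ consists of the maps $(x,y)\mapsto(ax,by)$ with $ab=1$.

\begin{lem}\label{lem:D}
The image of $\Aut_\k(\Sl^{L,L'},\pi)$ in $\PGL_2(\k)$ is $D\rtimes\Z/2$,
with $D$ as in Theorem~\ref{thm:main}\textup{(6b)}.
\end{lem}

\begin{proof}
A singular fibre consists of one line of each ruling, passing through one
blown-up point each. So a Galois element exchanges the two singular fibres
exactly when it exchanges the rulings or the points, but not both. We now
apply Lemma~\ref{lem:aut}(3).

If $L=L'$, both points of $\Delta$ are rational, and we may take $P$
proportional to $z_0z_1$. The group $\Aut_\k(\p^1,\Delta)$ is
$\k^*\rtimes\Z/2$, generated by the matrices $\mathrm{diag}(\delta,1)$,
with $c=\delta$, and by the exchange of $z_0$ and $z_1$, with $c=1$. So $D$
is the group of norms from $L$.

If $L\neq L'$, the splitting field of $\Delta$ is the fixed field
$M\subset LL'$ of $gg'$. Identify $\k^2$ with $M$ so that $P$ is
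proportional to the norm form. Then
$\Aut_\k(\p^1,\Delta)=(M^*/\k^*)\rtimes\langle g'\rangle$, with
$c(\mu)=\mu\mu^{g'}$ and $c(g')=1$. So $D$ consists of the classes of those
$\mu\in M^*$ with $\mu\mu^{g'}=aa^{g'}$ for some $a\in L'$. Embed
$M^*/\k^*$ in $M^*$ by $\mu\mapsto\mu/\mu^{g'}$. The image of $D$ is found
by a classical computation with biquadratic norms. Given $\mu$ and $a$, the
element $\lambda=\mu/a$ satisfies $\lambda\lambda^{g'}=1$ and
$\lambda\lambda^{gg'}=\mu/\mu^{g'}$. Conversely, if
$\lambda\lambda^{g'}=1$, then $\lambda=\xi/\xi^{g'}$ for some $\xi\in LL'$
by Hilbert's Theorem~90. The elements $\mu=\xi\xi^{gg'}$ and $a=\xi\xi^g$
then satisfy $\mu\mu^{g'}=aa^{g'}$ and
$\mu/\mu^{g'}=\lambda\lambda^{gg'}$.
\end{proof}

\begin{prop}\label{prop:cb}
The rational exceptional conic fibrations of index $n\geq2$ are exactly the
blow-ups listed in Theorem~\ref{thm:main}\textup{(6)}, and they have all
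the properties stated there.
\end{prop}

\begin{proof}
The listed blow-ups are rational. They are exceptional: $S_1+S_2$ is the
strict transform of $E$, together with the negative section in case (6a).

Conversely, let $X$ be rational and exceptional of index $n\geq2$. The two
invariant ranks equal $1$ because $\sigma\in\Aut_\k(X)$ exchanges the
components of every singular fibre. By Lemma~\ref{lem:aut}, it only remains
to find $Y$ and $H$. If $L'=\k$, we contract $C_2$, and
Lemmas~\ref{lem:8} and~\ref{lem:aut} give (6a).

Suppose that $L'\neq\k$. For each closed point of $\Delta$ whose fibre is
reducible over $\k$, contract one of its two $\k$-components. This gives a
conic fibration $Y$ with $\rk\NS(Y)=2$. Each contracted geometric curve
meets exactly one of $S_1,S_2$. So the images of $S_1,S_2$ are still
disjoint, and their union $E$ contains the blown-up points $p_i$. These two
images are Galois conjugate. Hence each contains half of the geometric
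components of each $p_i$, and they have the same self-intersection $-m$.
Thus $Y$ is exceptional of index $m$, and $\sum\deg p_i=2n-2m$.
Theorem~\ref{thm:isk} gives $2m\leq3$.

If $m=0$, then $Y_{\bk}\simeq\F_0$ and one ruling is Galois-stable. So
$Y\simeq\F_0$ by Lemma~\ref{lem:8}, and $E=\p^1\times\{q\}$ as in (6c). If
$m=1$, then $Y$ is a del Pezzo surface of degree $6$, and $E$ is a pair of
opposite sides of its hexagon. Contracting $E$ gives a quadric of Picard
rank $1$, which is some $\Ql^L$. By \eqref{eq:classes} the fibres map to
$(1,1)$-curves, so $Y=\Sl^{L,L'}$ as in (6b). The torus $T$ of $X$ is
connected, so it descends to that of $Y$.

Finally we compute $H$. Let $\Delta_0\subset\Delta$ be the image of the
singular fibres of $Y$. It consists of the closed points of $\Delta$ whose
fibre in $X$ is irreducible over $\k$, so $H$ preserves it. Write
$P=P_0Q\overline Q$, where $P_0\in\k[z]$ defines $\Delta_0$, the form
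$Q\in L'[z]$ defines the fibres through the points blown up on one
component of $E$, and $\overline Q$ is its conjugate. Since $Q$ and
$\overline Q$ are coprime, $Q$ does not vanish at $e=(1,0)$. If
$A\in\GL_2(\k)$ preserves $\Delta$ and $\Delta_0$, it multiplies
$Q\overline Q$ by a constant. Evaluating at $e$ shows that this constant is
the norm of $Q(Ae)/Q(e)$. So $A$ multiplies $P$ by a norm if and only if it
multiplies $P_0$ by a norm. For $m=0$ this always holds, as $P_0$ is
constant. For $m=1$ it says that $A$ lifts to $Y$.
Lemmas~\ref{lem:aut}(3) and~\ref{lem:D} now give $H$ in both cases.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}

Let $G$ act on a surface $X$ as in Theorem~\ref{thm:mmp}.

Suppose that $X$ is a del Pezzo surface. If $K_X^2\leq5$, then
$G^\circ_{\bk}$ descends to $\p^2_{\bk}$ and fixes four points in general
position. It is then trivial, which is excluded. If $K_X^2=6$, apply
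Proposition~\ref{prop:6}. If $K_X^2=9$, then $X=\p^2$. If $K_X^2=7$, the
$(-1)$-curves of $X_{\bk}$ form a chain of length three, and we contract
the middle one equivariantly. This leaves $K_X^2=8$, where $X_{\bk}$ is a
Hirzebruch surface.

Suppose that $X$ is a conic fibration. If it has a singular fibre, then
Lemma~\ref{lem:two} and Propositions~\ref{prop:6} and~\ref{prop:cb} give
case (5) or (6). Otherwise $X_{\bk}$ is again a Hirzebruch surface.

When $X_{\bk}$ is a Hirzebruch surface, Lemma~\ref{lem:8} gives one of the
cases (2)--(4), or $X=\F_1$. In the last case, contracting the $(-1)$-curve
conjugates $G$ into $\Aut(\p^2)$. \qed

\section{Maximality and examples}

This section is not used in the proof of Theorem~\ref{thm:main}. It
justifies the changes made to the published statement.

\subsection{Proof of Corollary~\ref{cor:max}}

An algebraic subgroup containing one of the groups $\Aut(X)$ is infinite,
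so it is conjugate into some $\Aut(X')$ by Theorem~\ref{thm:main}. The
corollary therefore follows from the next statement.

\begin{prop}\label{prop:rigid}
Let $X$ and $X'$ be surfaces from Theorem~\ref{thm:main}. A birational map
$\psi\colon X'\rat X$ that conjugates $G=\Aut(X)$ into $\Aut(X')$ is an
isomorphism.
\end{prop}

\begin{proof}
We may work over $\bk$. Suppose that $\psi$ is not a morphism, and resolve
it by blowing up $G$-orbits of base-points one after another. The last
blow-up creates a finite $G$-orbit of disjoint $(-1)$-curves that are not
contracted in $X$. Each is the strict transform, under an equivariant
birational morphism, of a $G^\circ$-invariant curve $Z\subset X$ with
$Z^2\geq-1$. There is no such curve in cases (1)--(4). In cases (5) and
(6), $Z$ is a side of the hexagon, a component of a singular fibre, or a
smooth fibre. In the first two cases $Z$ is a $(-1)$-curve meeting one of
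its translates, and separating them lowers its self-intersection below
$-1$. In the third case exactly one point of $Z$ is blown up, but
$T\rtimes\langle\sigma\rangle$ preserves $Z$ and fixes none of its points.
So $\psi$ is a morphism.

Suppose that $\psi$ is not an isomorphism. Then $G$ has a finite orbit on
$X$, so $X$ is in case (5) or (6). Hence $K_{X'}^2<6$, and $X'$ is in case
(6). As $\dim\Aut(X')=1$, the surface $X$ is also in case (6), with the
same torus $T$. On both surfaces the general fibres are closures of
$T$-orbits. So $\sigma\in\Aut(X/\pi)$ acts on $X'$ as an element of
$\Aut(X'/\pi')\setminus T$, and exchanges the components of every singular
fibre of $X'$. Now $\psi$ contracts a $(-1)$-curve, which is such a
component by Lemma~\ref{lem:aut}(1). By equivariance $\psi$ contracts the
whole fibre. This is impossible, because $f^2=0$.
\end{proof}

\subsection{The four corrections}\label{ss:ex}

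\begin{ex}[The family (6c)]
Over $\mathbb{R}$, blow up $\p^1\times\p^1$ in the points
\[
(i,i),\quad(-i,-i),\quad(2i,i),\quad(-2i,-i).
\]
The result $X$ is as in (6c), with $n=2$ and $q=\{\pm i\}$. By
Lemma~\ref{lem:aut}(1), the fibration and the pair $\{S_1,S_2\}$ of a
surface in (6) are intrinsic. In (6a) both sections are defined over $\k$,
and in (6b) some singular fibre is irreducible over $\k$. Neither holds in
(6c). By Proposition~\ref{prop:rigid}, $\Aut(X)$ is not conjugate to a
subgroup of any group listed in \cite[Theorem~A.1]{SZ}. The case is lost in
the proof of \cite[Lemma~5.2]{SZ}, where two conjugate sections of $\F_0$
are said to force two blown-up points onto the same fibre.
\end{ex}

\begin{ex}[No splitting in (6a)]
Take $\k=\mathbb{C}$, $n=3$ and $P=z_0z_1(z_0^4-z_1^4)$. Then $\Delta$ is
the vertex set of an octahedron, and $\Aut(\p^1,\Delta)=\sym_4$. The
alternating subgroup has no subgroup of index $2$, so a splitting would
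send it into the group of the maps $\varphi(\lambda_1,\lambda_2,A)$. It
contains the commuting involutions $z\mapsto-z$ and $z\mapsto1/z$, whose
matrices anticommute. Any lifts of them of the form $\varphi$ thus have
commutator $\varphi(1,1,-1)=\varphi(-1,-1,1)\neq\mathrm{id}$. So there is
no splitting.
\end{ex}

\begin{ex}[Rational points of $T$]
In (6a) we have $T\simeq\Gm\simeq\Gm/\mu_n$, as stated in \cite{SZ}. But if
$|\k|=3$ and $n=2$, then $T(\k)$ has two elements, whereas
$\k^*/\mu_2(\k)$ is trivial. In (6b), take $\k=\mathbb{Q}$,
$L=\mathbb{Q}(\sqrt2)$ and $L'=\mathbb{Q}(i)$. Then $T(\k)$ contains the
element $i$ of order $4$, so it is not isomorphic to $\mathbb{Q}^*$.
\end{ex}

\begin{ex}[The set $\Delta$ in (6b)]
If a single point $p_1$ of degree $2$ is blown up, then
$\Aut(\p^1,\pi(p_1))$ has dimension $1$. The image of $\Aut(X)$ in $\PGL_2$
preserves a set of four points and is finite. So the first sequence in (6)
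would not be exact with $\pi(p_1)$ in place of $\Delta$.
\end{ex}

\end{document}
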